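\documentclass[a4paper,12pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=\textnormal{(\roman*)}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Hc}{\mathrm{H}_{\mathrm{c}}}
\newcommand{\IH}{\mathrm{IH}}
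\newcommand{\IHc}{\mathrm{IH}_{\mathrm{c}}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\git}{/\!\!/}

\title{Vanishing of intersection forms on\\ character varieties of reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the intersection form on the compactly supported intersection cohomology of a character variety in genus at least two is zero, for every nontrivial connected reductive group and arbitrary local monodromy. In particular, it is zero on the moduli space of semistable $G$-Higgs bundles for every nontrivial semisimple group $G$ and every topological type. For $\mathrm{PGL}_n$ in coprime degree, this is the conjecture of Hausel and Rodriguez-Villegas proved by Heinloth. The main step is a bound on the pure part of the cohomology of moduli spaces of local systems with flags.
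\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a connected reductive group and let $C_1,\dots,C_m$ be conjugacy classes in $G$, where $m\ge0$. For an integer $g\ge1$, write
\[
 \mu\colon G^{2g}\longrightarrow G\ ,\qquad
 \mu(a,b)=(b_g^{-1}a_g^{-1}b_ga_g)\cdots(b_1^{-1}a_1^{-1}b_1a_1)\ .
\]
The $G$-local systems on a surface of genus $g$ with $m$ punctures, whose local monodromies lie in the closures $\overline C_j$, have as their moduli space the \emph{character variety}
\begin{equation}\label{eq-X}
 X=\bigl\{(a,b,h)\in G^{2g}\times\overline C_1\times\cdots\times\overline C_m
 \bigm| h_m\cdots h_1\,\mu(a,b)=1\bigr\}\git G\ .
\end{equation}
This is an affine variety, and it is usually singular. When $m=0$ and $G$ is semisimple, it is homeomorphic to the moduli space of semistable $G$-Higgs bundles on a smooth projective curve of genus $g$ (cf.~\cite{Simpson}).

Suppose first that $X$ is smooth, or has only finite quotient singularities. Then the intersection form on $\Hc^\bullet(X)$ is equivalent to the natural map $\Hc^\bullet(X)\to\HH^\bullet(X)$. On a complete Riemannian manifold, the rank of this map is a lower bound for the dimension of the space of $L^2$ harmonic forms (cf.~\cite{SegalSelby}), and for hyperk\"ahler moduli spaces these forms are the subject of predictions from S-duality. See \cite{Hitchin,HauselS} for background. For Higgs bundles in genus $g\ge2$, no such forms are expected, so that the intersection form ought to vanish.

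The first result in this direction is due to Hausel \cite{Hausel}, who proved the vanishing in rank $2$ with fixed determinant of odd degree. Hausel and Rodriguez-Villegas \cite{HRV} then conjectured it for $\mathrm{PGL}_n$ in degree coprime to $n$, and this conjecture was proved by Heinloth \cite{Heinloth}. Both proofs work on the Higgs side, with the components of the global nilpotent cone. For punctured surfaces in type A, see the predictions in \cite{HauselS}.

Coprimality is special to type A. For other groups, the character variety of a closed surface contains reducible local systems in every topological type. The natural object is then the map
\begin{equation}\label{eq-iota}
 \iota_X\colon\IHc^\bullet(X)\longrightarrow\IH^\bullet(X)
\end{equation}
on intersection cohomology. For the singular spaces of rank $2$, the intersection cohomology was determined by Mauri \cite{Mauri}. We are led to the following.

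\medskip
\noindent\textbf{Question}. Does \eqref{eq-iota} vanish in genus $g\ge2$ for all groups, all topological types and all local monodromies?
\medskip

In this paper, we show that the answer is yes. The essential case is that of a simply connected semisimple group $G$, with a maximal torus $T$ of dimension $\ell\ge1$ and with $N$ positive roots. For $m\ge1$ and $c\in T^m$, let $\cP(c)$ be the moduli space of stable local systems with an invariant full flag at each puncture, on which the local monodromies have eigenvalues $c$ (cf.~Definition~\ref{def-P}). It has finite quotient singularities and dimension
\[
 D=(2g-2)\dim G+2mN\ .
\]

\begin{theorem*}
Let $g\ge2$.
\begin{enumerate}
\item \textnormal{(Theorem~\ref{thm-pure})} For generic $c$ \textnormal{(cf.~Definition~\ref{def-generic})}, the pure part $W_j\HH^j(\cP(c))$ is zero when $j>D-(2g-2)\ell$.
\item \textnormal{(Theorem~\ref{thm-flags})} For every $c$, the intersection form on $\Hc^D(\cP(c))$ is zero.
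\item \textnormal{(Theorem~\ref{thm-main})} For every nontrivial connected reductive group $G$, every $m\ge0$ and all conjugacy classes $C_1,\dots,C_m$, we have $\iota_X=0$.
\item \textnormal{(Corollary~\ref{cor-higgs})} Let $G$ be a nontrivial connected semisimple group, and let $M$ be the moduli space of semistable $G$-Higgs bundles of any topological type on a curve of genus $g$. Then $\iota_M=0$, and the direct image of $\IC_M$ under the Hitchin map has no nonzero direct summand supported at a point.
\end{enumerate}
\end{theorem*}

These statements are topological. We do not address the stronger analytic conjecture that there are no $L^2$ harmonic forms.

To prove (i), we attach a polygon of flags to a local system, and we stratify the space of polygons following Deodhar \cite{Deodhar}. For $\mathrm{GL}_n$ with generic eigenvalues, a decomposition of this kind was constructed by Mellit \cite{Mellit} in his proof of the curious hard Lefschetz property. The idea of using such a decomposition is his, and we claim no novelty for (i) in the case that he treats. Our version works for all groups, and needs only a lower bound for the dimensions of the strata.

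The weight filtration may be forgotten after this step. Intersection numbers involve only compact subsets, and these can be carried from an arbitrary $c$ to a generic one, although the family of spaces $\cP(c)$ is not proper. This gives (ii), and (iii) follows by the decomposition theorem. The use of full flags to compute intersection pairings on singular moduli spaces of bundles goes back to Jeffrey, Kiem, Kirwan and Woolf \cite{JKKW}. Springer resolutions of character varieties of $\mathrm{GL}_n$ with generic eigenvalues were studied by Letellier \cite{Letellier}.

\medskip

The paper is organized as follows. In \S\ref{sec-forms}, we gather three general lemmas on intersection forms. In \S\ref{sec-flags}, we construct the spaces $\cP(c)$. In \S\ref{sec-pure}, we bound the pure part of their cohomology for generic $c$. In \S\ref{sec-compare}, we pass to arbitrary $c$, and then to character varieties and Higgs bundles. In \S\ref{sec-examples}, we give examples which show that the assumption $g\ge2$ is needed.

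\medskip

We work over $\CC$, and cohomology is taken with rational coefficients.

\section{Intersection forms on singular varieties}\label{sec-forms}

In this section, we collect the tools that will be used to prove that an intersection form is zero, and to transfer this property between varieties. We use perverse sheaves and the decomposition theorem as in \cite{BBD}, and mixed Hodge theory as in \cite{Deligne}.

\begin{definition}
For an irreducible variety $X$ of dimension $d$, let $\IC_X$ be the perverse intersection complex, and put $\IH^j(X)=\HH^{j-d}(X,\IC_X)$ and $\IHc^j(X)=\Hc^{j-d}(X,\IC_X)$. For a reducible variety, we take the direct sum over its irreducible components. We denote by $\iota_X\colon\IHc^\bullet(X)\to\IH^\bullet(X)$ the map which forgets supports.
\end{definition}

By Poincar\'e duality, $\iota_X$ vanishes in degree $j$ if and only if the intersection pairing between $\IHc^j(X)$ and $\IHc^{2d-j}(X)$ is zero.

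\subsection{Finite maps and semismall maps}

\begin{lemma}\label{lem-basic}
\leavevmode
\begin{enumerate}
\item If $X$ is affine and irreducible of dimension $d$, then $\iota_X$ is zero outside degree $d$.
\item If $\varphi\colon X'\to X$ is finite and surjective and $\iota_{X'}=0$, then $\iota_X=0$.
\item If $S$ is a nontrivial torus, then $\iota_{S\times X}=0$ for any $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Artin vanishing, which gives $\IH^j(X)=0$ for $j>d$ and $\IHc^j(X)=0$ for $j<d$. For (ii), we may assume that both varieties are irreducible. Then $\varphi_*\IC_{X'}$ is the intersection complex of a permutation local system on an open subset of $X$, so it has $\IC_X$ as a direct summand. Part (iii) follows from the K\"unneth formula, since $\iota_{\Gm}=0$.
\end{proof}

\begin{lemma}\label{lem-semismall}
Let $V$ be a variety of pure dimension $D$ with finite quotient singularities, let $\pi\colon V\to Q$ be a projective morphism, and let $X\subset Q$ be an irreducible closed subvariety of dimension $d$. Suppose that $\pi$ is semismall over an open subset $Q^\circ\subset Q$ which meets $X$, and that the fibre over a general point of $X$ has dimension $e=(D-d)/2$. If $\iota_V$ is zero in degree $D$, then $\iota_X$ is zero in degree $d$.
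\end{lemma}

\begin{proof}
We have $\IC_V=\QQ_V[D]$, so $R\pi_*\QQ_V[D]$ is a direct sum of shifted simple perverse sheaves. The summands whose supports meet $Q^\circ$ are not shifted, by semismallness. At a general point of $X$, a summand whose support strictly contains $X$ therefore has no cohomology in degree $-d$. Hence the summands with support $X$ add up to the intersection complex of the local system $R^{2e}\pi_*\QQ$ on a dense open subset of $X$. This is the permutation local system on the components of dimension $e$ of the fibres, and it contains the constant one.

Thus $\IC_X$ is a direct summand of $R\pi_*\QQ_V[D]$. As $\pi$ is proper, the map $\IHc^d(X)\to\IH^d(X)$ is a direct summand of $\Hc^D(V)\to\HH^D(V)$.
\end{proof}

\subsection{Intersection forms and the pure part}

For a variety $V$ with finite quotient singularities, $\HH^j(V)$ has weights at least $j$, and $W_j\HH^j(V)$ is called its \emph{pure part}. Since $\Hc^j(V)$ has weights at most $j$, we have
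\begin{equation}\label{eq-image}
 \iota_V\bigl(\Hc^j(V)\bigr)\subset W_j\HH^j(V)\ .
\end{equation}

We say that a variety $Z$ is a \emph{tower over a torus} if there is a morphism $Z\to K$ to a torus which is a composition of Zariski locally trivial fibrations with affine spaces as fibres. Such a variety is smooth and connected. In the next lemma, these morphisms are not assumed to be equivariant.

\begin{lemma}\label{lem-pure}
Let a torus $\bT$ act with finite stabilizers on a smooth equidimensional variety $Y$. Suppose that $Y$ has a finite filtration by closed $\bT$-invariant subsets, such that each connected component of each successive difference is a tower over a torus and has codimension at most $n$ in $Y$. Then $W_j\HH^j_\bT(Y)=0$ for $j>2n$.
\end{lemma}

\begin{proof}
Let $Z$ be one of these components, with its morphism $q\colon Z\to K$. It is $\bT$-invariant because $\bT$ is connected. Every invertible function on $\bT\times Z$ is pulled back from $\bT\times K$, and so it is a constant multiple of a character. Applying this to the coordinates of the map $(t,z)\mapsto q(tz)$, and setting $t=1$, we find a homomorphism $\kappa\colon\bT\to K$ with
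\[
 q(tz)=\kappa(t)\,q(z)\ .
\]
The identity component of $\ker\kappa$ acts on each fibre of $q$. A fibre has Euler characteristic $1$, so this torus has a fixed point, and hence it is trivial. Thus $\ker\kappa$ is finite, and
\[
 \HH^i_\bT(Z)\cong\HH^i_\bT(K)\cong\HH^i(K/\kappa(\bT))\ .
\]
The last group has weight $2i$. In particular, $W_i\HH^i_\bT(Z)=0$ for $i\ne0$.

We can build $Y$ from the empty set by adding the components $Z$ one at a time, so that at each step $Z$ is closed in an open subset $Y'\subset Y$. If $Z$ has codimension $e$, we have the exact Gysin sequence of mixed Hodge structures
\[
 \HH^{j-2e}_\bT(Z)(-e)\longrightarrow\HH^j_\bT(Y')\longrightarrow\HH^j_\bT(Y'\setminus Z)\ .
\]
The functor $W_j$ is exact, and it kills the first term unless $j=2e$. Since $e\le n$, the lemma follows by induction.
\end{proof}

\section{Moduli spaces of local systems with flags}\label{sec-flags}

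We now add flags at the punctures, in order to replace a character variety by a member of a smooth family of orbifolds.

From here until \S\ref{subsec-reductive}, the group $G$ is simply connected and semisimple of rank $\ell\ge1$, and $g,m\ge1$. Let $B=TU$ be a Borel subgroup with unipotent radical $U$, and let $W$ be the Weyl group. We write $|w|$ for the length of $w\in W$, and $N=\dim U$, so that $\dim G=\ell+2N$.

A tuple of elements of $G$ is \emph{irreducible} if it lies in no proper parabolic subgroup. By Richardson \cite{Richardson}, these are exactly the tuples which have a closed orbit and a finite stabilizer under conjugation. In particular, they form an open set which is saturated for the quotient map.

\subsection{Flags and stability}

We call the points of $\cB=G/B$ \emph{flags} and the points of $\cA=G/U$ \emph{decorated flags}. The projection $\cA\to\cB$, written $y\mapsto\bar y$, is a torsor for the right action of $T$. Let
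\[
 \widetilde G=\{(h,F)\in G\times\cB\mid hF=F\}\ ,
\]
and define $\varepsilon\colon\widetilde G\to T$ by $hy=y\,\varepsilon(h,F)$, where $y$ is any decorated flag over $F$. This morphism is smooth, and its fibre $\widetilde G_t=G\times^BtU$ over $t\in T$ has dimension $2N$.

Consider the $G$-variety
\[
 R=\bigl\{(a,b,(h_j,F_j)_{j=1}^m)\in G^{2g}\times\widetilde G^m\bigm| h_m\cdots h_1\,\mu(a,b)=1\bigr\}\ .
\]
It is projective over $G^{2g+m}$, and it has an invariant morphism $\varepsilon\colon R\to T^m$, whose fibres we denote by $R_c$. Fix strictly dominant weights $\theta_1,\dots,\theta_m$ such that
\begin{equation}\label{eq-theta}
 \sum_{j=1}^m\langle w_j\theta_j,\lambda\rangle\ne0
\end{equation}
for all $w_1,\dots,w_m\in W$ and all fundamental coweights $\lambda$. This excludes only finitely many hyperplanes. The weights define an ample $G$-linearized line bundle on $\cB^m$, and we write $\cL$ for its pullback to $R$.

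\begin{definition}\label{def-P}
Let $R^{\mathrm{ss}}\subset R$ be the semistable locus for $\cL$. For $c\in T^m$, we put
\[
 R^{\mathrm{ss}}_c=R^{\mathrm{ss}}\cap R_c\ ,\qquad \cP(c)=R_c^{\mathrm{ss}}\git G\ .
\]
Forgetting the flags gives a projective morphism $\pi\colon\cP(c)\to G^{2g+m}\git G$.
\end{definition}

\begin{proposition}\label{prop-flags}
\leavevmode
\begin{enumerate}
\item Every point of $R^{\mathrm{ss}}$ is stable, so that $G$ acts properly on $R^{\mathrm{ss}}$.
\item Every point of $R$ whose tuple $(a,b,h)$ is irreducible lies in $R^{\mathrm{ss}}$.
\item The morphism $\varepsilon\colon R^{\mathrm{ss}}\to T^m$ is smooth of relative dimension $D+\dim G$.
\end{enumerate}
In particular, $\cP(c)$ has pure dimension $D$ and finite quotient singularities.
\end{proposition}

\begin{proof}
(i) It suffices to show that a closed orbit in $R^{\mathrm{ss}}$ has finite stabilizers. Such a stabilizer is reductive. If it is infinite, it contains a nontrivial torus $S$, and the proper Levi subgroup $L=Z_G(S)$ contains the tuple $(a,b,h)$. The stabilizer of each $F_j$ has a maximal torus containing $S$. This is a maximal torus of $L$, so it contains $Z(L)^\circ$. Hence $Z(L)^\circ$ fixes our point.

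After conjugation, $L$ is a standard Levi subgroup, and a positive multiple $\lambda$ of some fundamental coweight is a cocharacter of $Z(L)^\circ$. Each $F_j$ then lies in $Lw_jB/B$ for some $w_j\in W$. Up to sign, the weight of $\lambda$ on the fibre of $\cL$ is $\sum_j\langle w_j\theta_j,\lambda\rangle$. This is nonzero by \eqref{eq-theta}, which contradicts semistability.

(ii) The orbit map of the tuple is proper, and hence so is the orbit map of the point of $R$. Its orbit is thus closed with finite stabilizer, and a power of $\cL$ has a nowhere vanishing invariant section on it. A power of this section extends to $R$ by Serre vanishing, and it has an invariant extension because $G$ is reductive.

(iii) We follow the standard computation in \cite{Goldman}. It is enough to show that the map
\[
 \nu\colon G^{2g}\times\prod_j\widetilde G_{c_j}\longrightarrow G\ ,\qquad \nu=h_m\cdots h_1\,\mu(a,b)
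\]
is a submersion at every point with finite stabilizer. Identify the tangent spaces of $G$ with $\mathfrak g$ by right translation, and let $\xi\in\mathfrak g$ be orthogonal to the image of $d\nu$ for the Killing form.

Conjugating the pair $(h_m,F_m)$ shows that $\xi$ is orthogonal to $(1-\mathrm{Ad}\,h_m)\mathfrak g$, so $h_m$ fixes $\xi$. Multiplying $h_m$ by the unipotent radical of the stabilizer of $F_m$ shows that $\xi$ lies in the Borel subalgebra of $F_m$. Since $h_m$ fixes $\xi$, we may drop this factor from $\nu$ and repeat the argument for $h_{m-1},\dots,h_1$.

The next factor has the form $xyx^{-1}y^{-1}$, with $x=b_g^{-1}$ and $y=a_g^{-1}$. Varying $x$ and $y$ shows that $\xi$ is orthogonal to
\[
 \mathrm{Ad}(x)(1-\mathrm{Ad}\,y)\mathfrak g\qquad\text{and}\qquad
 \mathrm{Ad}(xy)(1-\mathrm{Ad}\,x^{-1})\mathfrak g\ .
\]
Thus $\xi$ is fixed by $y'=xyx^{-1}$ and by $y'xy'^{-1}$, and hence by $x$ and $y$. Continuing in this way, we find that $\xi$ lies in the Lie algebra of the stabilizer, so $\xi=0$. The relative dimension is $(2g-1)\dim G+2mN=D+\dim G$.
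\end{proof}

\subsection{Generic eigenvalues}

\begin{definition}\label{def-generic}
We say that $c\in T^m$ is \emph{generic} if $w_1(c_1)\cdots w_m(c_m)\notin[L,L]$ for all $w_1,\dots,w_m\in W$ and all proper Levi subgroups $L\supset T$.
\end{definition}

Each $T\cap[L,L]$ is a proper closed subgroup of $T$, so the generic points form a dense Zariski open subset of $T^m$.

\begin{lemma}\label{lem-generic}
If $c$ is generic, then $R_c^{\mathrm{ss}}=R_c$.
\end{lemma}

\begin{proof}
Suppose that the tuple $(a,b,h)$ of a point of $R_c$ lies in a proper parabolic subgroup. After conjugation, this subgroup has a Levi factor $L\supset T$. The projection of $h_j$ to $L$ is a limit of conjugates of $h_j$, so its semisimple part is conjugate in $L$ to $w_j(c_j)$ for some $w_j\in W$. Projecting the defining relation of $R$ to $L/[L,L]$ gives $\prod_jw_j(c_j)\in[L,L]$, a contradiction. Now apply Proposition~\ref{prop-flags}~(ii).
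\end{proof}

\section{The pure part for generic eigenvalues}\label{sec-pure}

The goal of this section is the following bound, which we deduce from Lemma~\ref{lem-pure}.

\begin{theorem}\label{thm-pure}
Let $c\in T^m$ be generic. Then $W_j\HH^j(\cP(c))=0$ for
\[
 j>2(2g-2+m)N=D-(2g-2)\ell\ .
\]
\end{theorem}

Throughout the section, $c$ is generic, and we write $k=2g+m-1$.

\subsection{Local systems as polygons}

Let $\widehat R_c\to R_c$ be the $T^m$-torsor which parametrizes decorated flags $y_j$ over $F_j$ for $j=1,\dots,m$. Let $o=U\in\cA$ be the base point, and put
\[
 Y=\{y_m=o\}\subset\widehat R_c\ .
\]
The group $G\times T^m$ acts transitively on the possible values of $y_m$. The stabilizer of $o$ is isomorphic to $B\times T^{m-1}$, and we write $\bT=T\times T^{m-1}$ for its maximal torus. By Proposition~\ref{prop-flags} and Lemma~\ref{lem-generic}, the variety $Y$ is smooth, the torus $\bT$ acts on it with finite stabilizers, and we have isomorphisms of mixed Hodge structures
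\begin{equation}\label{eq-equivariant}
 \HH^\bullet(\cP(c))\cong\HH^\bullet_G(R_c)\cong\HH^\bullet_{G\times T^m}(\widehat R_c)\cong\HH^\bullet_\bT(Y)\ .
\end{equation}
Moreover, $Y$ has pure dimension
\begin{equation}\label{eq-dimY}
 \dim Y=D+\dim G+m\ell-\dim\cA=(k-1)\ell+(2k-1)N\ .
\end{equation}

To a point of $Y$ we attach decorated flags $p_0,\dots,p_{2k}$, starting from $p_0=o$. For $i=1,\dots,g$, writing $p=p_{4i-4}$, we set
\[
 p_{4i-3}=a_i^{-1}b_ia_i\,p\ ,\quad p_{4i-2}=b_ia_i\,p\ ,\quad
 p_{4i-1}=a_i\,p\ ,\quad p_{4i}=b_i^{-1}a_i^{-1}b_ia_i\,p\ .
\]
For $j=1,\dots,m-1$, writing $n=4g+2j$, we set $p_{n-1}=y_j$ and $p_n=h_j\,p_{n-2}$. Then
\begin{equation}\label{eq-pairing}
\begin{aligned}
 a_i\cdot(p_{4i-4},\,p_{4i-3})&=(p_{4i-1},\,p_{4i-2})\ ,\\
 b_i\cdot(p_{4i-1},\,p_{4i})&=(p_{4i-2},\,p_{4i-3})\ ,\\
 h_j\cdot(p_{n-2},\,p_{n-1})&=(p_n,\,p_{n-1}c_j)\ .
\end{aligned}
\end{equation}
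Since $p_{2k}=h_{m-1}\cdots h_1\mu(a,b)\,o=h_m^{-1}o$, we also have
\begin{equation}\label{eq-ends}
 p_0=o\ ,\qquad p_{2k}=o\,c_m^{-1}\ .
\end{equation}

Conversely, \eqref{eq-pairing} implies the formulas defining the $p_i$, together with the conditions $h_jy_j=y_jc_j$ for $j<m$. If we define $h_m$ by the relation in $R$, then \eqref{eq-ends} gives $h_mo=oc_m$. We may therefore identify $Y$ with the closed subvariety of $G^k\times\cA^{2k+1}$ cut out by \eqref{eq-pairing} and \eqref{eq-ends}.

Let $\gamma_1,\dots,\gamma_k$ denote the elements $a_i$, $b_i$ and $h_1,\dots,h_{m-1}$, and abbreviate \eqref{eq-pairing} as
\begin{equation}\label{eq-sides}
 \gamma_i\cdot e_i=e_i'\ ,\qquad e_i,e_i'\in\cA\times\cA\ ,\qquad i=1,\dots,k\ .
\end{equation}
The flags $\bar p_0,\dots,\bar p_{2k}=\bar p_0$ form a closed polygon with $2k$ sides. The pairs $e_1,e_1',\dots,e_k,e_k'$ lie over these sides, taken with suitable orientations, and every side occurs exactly once.

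\subsection{Stratifying the polygons}

Write $\pos(E,E')\in W$ for the relative position of two flags. The following is a form of Deodhar's decomposition \cite{Deodhar}, and we include the proof.

\begin{lemma}\label{lem-deodhar}
Let $v_1,\dots,v_n\in W$, and let $\Lambda=\sum_i|v_i|$. The variety
\[
 \bigl\{(E_0,\dots,E_n)\in\cB^{n+1}\bigm| E_0=E_n=\bar o,\ \pos(E_{i-1},E_i)=v_i\bigr\}
\]
has a finite filtration by closed $T$-invariant subsets, in which each nonempty successive difference is isomorphic to $\Aff^u\times\Gm^s$ for some $u,s\ge0$ with $2u+s=\Lambda$.
\end{lemma}

\begin{proof}
Given a reduced word for $v_i$, a pair of flags in position $v_i$ is joined by a unique gallery of that type, which depends algebraically on the pair. We may thus assume that every $v_i$ is a simple reflection, and that $n=\Lambda$.

Partition the variety according to the sequence $x_i=\pos(\bar o,E_i)$, for which $x_0=x_n=1$. The pieces are $T$-invariant, and any total order refining the product of the Bruhat orders gives a filtration by closed subsets. We build a piece by choosing $E_1,E_2,\dots$ in turn.

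The flags in position $1$ or $v_i$ with respect to $E_{i-1}$ form a projective line. Exactly one point of this line has the shorter of $x_{i-1}$ and $x_{i-1}v_i$ as its position with respect to $\bar o$, and all the other points have the longer one. Since $E_i\ne E_{i-1}$, there are three possibilities.
\begin{itemize}
\item If $x_i=x_{i-1}v_i>x_{i-1}$, then $E_i$ ranges over the line with one point removed.
\item If $x_i=x_{i-1}v_i<x_{i-1}$, then $E_i$ is determined.
\item If $x_i=x_{i-1}>x_{i-1}v_i$, then $E_i$ ranges over the line with two points removed.
\end{itemize}
The distinguished points form sections of a $\mathbb P^1$-bundle over the variety of previous choices. Hence the step is a torsor under a line bundle, an isomorphism, or a $\Gm$-torsor, respectively. All such torsors are trivial over a product of an affine space and a torus. As $x_0=x_n$, the first two kinds of step occur equally often, and the lemma follows.
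\end{proof}

We also need to know when a pair of decorated flags can be moved to another. For $w\in W$, choose a representative $\dot w\in G$, and let $\cO_w\subset\cA\times\cA$ be the locus of pairs whose flags are in position $w$. The group $U_w=U\cap\dot wU\dot w^{-1}$ is unipotent of dimension $N-|w|$. By the Bruhat decomposition, we have a $G$-equivariant isomorphism
\[
 G/U_w\times T\longrightarrow\cO_w\ ,\qquad(\gamma U_w,t)\longmapsto(\gamma U,\gamma\dot wtU)\ .
\]
Let $\tau\colon\cO_w\to T$ be the projection to the second factor.

\begin{lemma}\label{lem-sides}
The variety of triples $(\gamma,e,e')\in G\times\cO_w\times\cO_w$ with $\gamma e=e'$ is a Zariski locally trivial fibration, with fibre $\Aff^{N-|w|}$, over the variety of pairs $(e,e')$ with $\tau(e)=\tau(e')$.
\end{lemma}

\begin{proof}
The fibres of $\tau$ are the $G$-orbits. Since $U_w$ is unipotent, the map $G\to G/U_w$ has sections locally in the Zariski topology. If $\sigma$ and $\sigma'$ are such sections near the images of $e$ and $e'$ in $G/U_w$, then the solutions $\gamma$ are the elements of $\sigma'(e')\,U_w\,\sigma(e)^{-1}$.
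\end{proof}

\subsection{Bounding the codimension}

\begin{proof}[Proof of Theorem~\ref{thm-pure}]
First partition $Y$ according to the elements $w_1,\dots,w_k\in W$ for which $e_i\in\cO_{w_i}$. By \eqref{eq-sides}, we then have $e_i'\in\cO_{w_i}$ too. Thus the relative positions along all the sides of the polygon $\bar p$ are prescribed, and the sum of their lengths is
\[
 \Lambda=2\sum_{i=1}^k|w_i|\ .
\]
Subdivide further by requiring that $\bar p$ lies in a given piece $\Gamma\cong\Aff^u\times\Gm^s$ of Lemma~\ref{lem-deodhar}, and call the resulting locally closed subset $Y_\Gamma$. The torus $\bT$ acts on $\bar p$ by left translation through its first factor, so $Y_\Gamma$ is $\bT$-invariant. We order these subsets first by a refinement of the Bruhat order on $W^k$, and then as in Lemma~\ref{lem-deodhar}. They are then the successive differences of a filtration of $Y$ by closed subsets.

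Let $\widehat\Gamma$ be the variety of sequences $(p_0,\dots,p_{2k})$ which satisfy \eqref{eq-ends} and lie over $\Gamma$. It is a $T^{2k-1}$-torsor over $\Gamma$, and this torsor is trivial because $\operatorname{Pic}\Gamma=0$. Hence
\[
 \widehat\Gamma\cong\Aff^u\times K_0\ ,\qquad K_0=\Gm^s\times T^{2k-1}\ .
\]
Consider the morphism
\[
 \Psi\colon\widehat\Gamma\longrightarrow T^k\ ,\qquad \Psi=\bigl(\tau(e_i)\,\tau(e_i')^{-1}\bigr)_{i=1}^k\ .
\]
Like every morphism from $\Aff^u\times K_0$ to a torus, it is a translate of a homomorphism defined on $K_0$. Therefore $\Psi^{-1}(1)=\Aff^u\times K_1$, where $K_1$ is either empty or a coset of a closed subgroup of $K_0$. In the second case, its connected components are isomorphic to a torus, and
\[
 \dim K_1\ge s+(2k-1)\ell-k\ell=s+(k-1)\ell\ .
\]

Each $\gamma_i$ appears in only one of the equations \eqref{eq-sides}. By Lemma~\ref{lem-sides}, the projection $Y_\Gamma\to\Psi^{-1}(1)$ is therefore a Zariski locally trivial fibration, whose fibre is an affine space of dimension
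\[
 \sum_{i=1}^k(N-|w_i|)=kN-\frac{\Lambda}{2}=kN-u-\frac s2\ .
\]
Thus each connected component $Z$ of $Y_\Gamma$ is a tower over a torus, and
\begin{equation}\label{eq-dimZ}
 \dim Z\ge u+s+(k-1)\ell+kN-u-\frac s2=(k-1)\ell+kN+\frac s2\ .
\end{equation}
Comparing with \eqref{eq-dimY}, we see that $Z$ has codimension at most $(k-1)N=(2g-2+m)N$. The theorem now follows from Lemma~\ref{lem-pure} and \eqref{eq-equivariant}.
\end{proof}

\section{Comparing intersection forms}\label{sec-compare}

In this section, we assume that $g\ge2$. We transfer the vanishing of the intersection form in two steps: from generic eigenvalues to arbitrary ones, and from local systems with flags to the character variety.

\subsection{Varying the eigenvalues}

\begin{theorem}\label{thm-flags}
For every $c\in T^m$, the intersection form on $\Hc^D(\cP(c))$ is zero.
\end{theorem}

\begin{proof}
For generic $c$, this follows from Theorem~\ref{thm-pure} and \eqref{eq-image}, because $(2g-2)\ell>0$.

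Now let $c$ be arbitrary, and let $\alpha,\beta\in\Hc^D(\cP(c))$. Both classes come from $\Hc^D(V)$ for some relatively compact open subset $V\subset\cP(c)$ in the classical topology. It suffices to find an orientation-preserving open embedding of $V$ into $\cP(c')$ with $c'$ generic, since the number $\int_V\alpha\cup\beta$ can then be computed in $\cP(c')$.

Choose $\eta\in\operatorname{Lie}(T^m)$ such that $c\exp\eta$ is generic. The path $c(t)=c\exp(t\eta)$ is real analytic, so $c(t)$ is generic for all sufficiently small $t>0$. This path is an integral curve of the invariant real vector field on $T^m$ defined by $\eta$.

By Proposition~\ref{prop-flags}, the map $\varepsilon\colon R^{\mathrm{ss}}\to T^m$ is a submersion, and $G$ acts properly on $R^{\mathrm{ss}}$. The latter implies that $R^{\mathrm{ss}}$ has a $G$-invariant Riemannian metric. Lifting our vector field orthogonally to the fibres of $\varepsilon$, we obtain a $G$-invariant vector field on $R^{\mathrm{ss}}$.

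The preimage $\widetilde V\subset R_c^{\mathrm{ss}}$ of $V$ is contained in the $G$-saturation of a compact set. By invariance, the flow is therefore defined on all of $\widetilde V$ for small $t$. It gives $G$-equivariant open embeddings $\widetilde V\to R^{\mathrm{ss}}_{c(t)}$, which preserve the orientation by continuity in $t$. These descend to the required embeddings $V\to\cP(c(t))$.
\end{proof}

\subsection{Forgetting the flags}

We will use the following known property of the commutator map (cf.~\cite{Li} for closed surfaces). We recall its proof by the method of Liebeck and Shalev.

\begin{lemma}\label{lem-fibres}
Every fibre of $\mu\colon G^{2g}\to G$ is irreducible of dimension $(2g-1)\dim G$, and contains an irreducible tuple. In particular, $\mu$ is flat.
\end{lemma}

\begin{proof}
Let $y\in G$. Choose $a_1,b_1$ generating a Zariski dense subgroup. Every element of $G$ is a commutator by \cite{Ree}, and $g\ge2$, so this pair can be completed to a point of $\mu^{-1}(y)$. Every component of $\mu^{-1}(y)$ has dimension at least $(2g-1)\dim G$.

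After spreading out and specializing, it remains to treat the split group and a point $y$ over a finite field. Write $G_q=G(\mathbb F_q)$. By Frobenius' formula,
\[
 \#\mu^{-1}(y)(\mathbb F_q)=|G_q|^{2g-1}\sum_{\chi\in\operatorname{Irr}G_q}\frac{\chi(y)}{\chi(1)^{2g-1}}\ .
\]
The nontrivial characters contribute at most $\sum_{\chi\ne1}\chi(1)^{-2}$ to the sum, in absolute value. For quasisimple groups of a fixed Lie type with Coxeter number $h$, \cite[Theorem~1.1]{LS} states that $\sum_{\chi\ne1}\chi(1)^{-t}\to0$ as $q\to\infty$, whenever $t>2/h$. Applying this to the simple factors of $G$, we see that the number of points is $(1+o(1))\,q^{(2g-1)\dim G}$. By the Lang--Weil estimates, the fibre has dimension $(2g-1)\dim G$, and it has exactly one geometric component of this dimension.

Finally, a morphism between smooth varieties whose fibres all have the expected dimension is flat.
\end{proof}

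\begin{proposition}\label{prop-sc}
Let $G$ be simply connected and semisimple of rank $\ell\ge1$, and let $m\ge1$. Then the character variety $X$ in \eqref{eq-X} satisfies $\iota_X=0$.
\end{proposition}

\begin{proof}
The variety of tuples in \eqref{eq-X} maps to $\prod_j\overline C_j$ by a base change of $\mu$. By Lemma~\ref{lem-fibres}, this map is open with irreducible fibres. Hence $X$ is irreducible, and at a general point of $X$ the tuple $(a,b)$ is irreducible and $h_j\in C_j$ for all $j$. We regard $X$ as a closed subvariety of $Q=G^{2g+m}\git G$, and we let $Q^\circ\subset Q$ be the open subset where $(a,b)$ is irreducible.

Choose $c_j\in T$ conjugate to the semisimple part of an element of $C_j$, and consider $\pi\colon\cP(c)\to Q$. The image of $\widetilde G_{c_j}\to G$ consists of the elements whose semisimple part is conjugate to $c_j$. It is a finite union of conjugacy classes $C_j'$, one of which is $C_j$. The fibre over an element of $C_j'$ is a union of copies of the Springer fibre of its unipotent part, taken in the centralizer of its semisimple part. By Steinberg's formula \cite{Steinberg}, this fibre has dimension $N-\frac12\dim C_j'$.

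For each choice of such classes $C_1',\dots,C_m'$, the locus in $Q^\circ$ where $h_j\in C_j'$ and $h_m\cdots h_1\mu(a,b)=1$ has dimension
\[
 d'=(2g-2)\dim G+\sum_j\dim C_j'\ ,
\]
again by Lemma~\ref{lem-fibres}. By Proposition~\ref{prop-flags}~(ii), all choices of invariant flags are stable over $Q^\circ$. The fibres of $\pi$ over this locus are thus quotients by finite groups of products of the fibres above, and they have dimension
\[
 e'=mN-\frac12\sum_j\dim C_j'\ .
\]
We have $d'+2e'=D$ in every case. Hence $\pi$ is semismall over $Q^\circ$, and taking $C_j'=C_j$, we see that Lemma~\ref{lem-semismall} applies to $X$. By Theorem~\ref{thm-flags}, the map $\iota_X$ is zero in degree $\dim X$. It is zero in all other degrees by Lemma~\ref{lem-basic}~(i).
\end{proof}

\subsection{Reductive groups and Higgs bundles}\label{subsec-reductive}

We now drop the assumptions on $G$ and $m$.

\begin{theorem}\label{thm-main}
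Let $G$ be a nontrivial connected reductive group, let $g\ge2$ and $m\ge0$, and let $C_1,\dots,C_m$ be any conjugacy classes in $G$. Then the map $\IHc^\bullet(X)\to\IH^\bullet(X)$ is zero for the character variety $X$ in \eqref{eq-X}.
\end{theorem}

\begin{proof}
Choose a central isogeny $G'=S\times G^{\mathrm{sc}}\to G$ with kernel $A$, where $S$ is a torus and $G^{\mathrm{sc}}$ is simply connected and semisimple. The preimage of $\overline C_j$ is the union of the closures of the finitely many conjugacy classes $C_j'$ lying over $C_j$. A lift to $G'$ of a tuple in \eqref{eq-X} satisfies the relation up to an element of $A$.

Let $X'$ be the disjoint union of the character varieties of $G'$ with $m+1$ punctures and classes $C_1',\dots,C_m',\{z\}$, over all choices of the $C_j'$ and all $z\in A$. The natural morphism $X'\to X$ is finite and surjective, since this holds for the varieties of tuples. Each member of the union is either empty or the product of $S^{2g}$ with a character variety of $G^{\mathrm{sc}}$.

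If $S$ is nontrivial, then $\iota_{X'}=0$ by Lemma~\ref{lem-basic}~(iii). Otherwise $G^{\mathrm{sc}}$ is nontrivial, and $\iota_{X'}=0$ by Proposition~\ref{prop-sc}. We conclude by Lemma~\ref{lem-basic}~(ii).
\end{proof}

\begin{corollary}\label{cor-higgs}
Let $G$ be a nontrivial connected semisimple group, and let $M$ be the moduli space of semistable $G$-Higgs bundles of a given topological type on a smooth projective curve of genus $g\ge2$. Then $\iota_M=0$. If $f$ denotes the Hitchin map of $M$, then $Rf_*\IC_M$ has no nonzero direct summand supported at a point.
\end{corollary}

\begin{proof}
By \cite[\S9]{Simpson}, the space $M$ is homeomorphic to an open and closed subset of the character variety of $G$ with $m=0$. The intersection complex is a topological invariant by \cite{GM}, so the first statement follows from Theorem~\ref{thm-main}.

The Hitchin map is proper (cf.~\cite{Faltings}). Hence $\iota_M$ is the map which forgets supports on the cohomology of $Rf_*\IC_M$. On a summand supported at a point, this map is an isomorphism, so any such summand is zero.
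\end{proof}

For $G=\mathrm{PGL}_n$ and degree coprime to $n$, the space $M$ has finite quotient singularities, and Corollary~\ref{cor-higgs} recovers the theorem of Heinloth \cite{Heinloth}.

\section{Examples in genus one}\label{sec-examples}

When $g=1$, the bound in Theorem~\ref{thm-pure} is exactly the middle degree $D$. We give two examples in which the intersection form is nonzero.

\subsection{Central monodromy}

Let $G=\mathrm{SL}_n$ with $n\ge2$, let $g=m=1$, and let $C_1$ be a generator of the centre. The solutions $(a,b)$ are the clock and shift matrices, up to scalars and conjugation, and $X$ is a point. Thus $\iota_X$ is an isomorphism, and Theorem~\ref{thm-main} does not extend to genus one.

\subsection{Cubic surfaces}

Let $G=\mathrm{SL}_2$, let $g=m=1$, and let $c=\operatorname{diag}(t,t^{-1})$ with $|t|=1$ and $t\ne\pm1$. The flag is determined by the monodromy, and the traces of $a$, $b$ and $ab$ identify $\cP(c)$ with the smooth surface
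\[
 x^2+y^2+z^2-xyz-2=t+t^{-1}\ .
\]
Here $k=2$ and $\dim Y=4$. The only piece $\Gamma$ with $s>0$ has $w_1,w_2\ne1$ and $(u,s)=(1,2)$. By \eqref{eq-dimZ}, it gives an open stratum, and all other nonempty strata have codimension at most one.

The representations into $\mathrm{SU}(2)$ form a totally real $2$-sphere in $\cP(c)$, with self-intersection $-2$. Hence $W_2\HH^2(\cP(c))\ne0$ by \eqref{eq-image}. In this case, the bound in Theorem~\ref{thm-pure} is attained and the conclusion of Theorem~\ref{thm-flags} fails.

\end{document}
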